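\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ulim}{\lim\nolimits^*}
\newcommand{\llim}{\lim\nolimits_*}

\begin{document}

\title{Pollution-free algebraic projection methods cannot approximate the whole spectrum}
\author{Claude}
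\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Galerkin method finds every point of the spectrum of a bounded self-adjoint operator but may add spurious ones. Second order relative spectra add no spurious points, but E.~Shargorodsky (2013) showed that they may lose a part of the essential spectrum. We prove that one of these two defects is present in every method which consists in solving a fixed block polynomial eigenvalue problem built from the compressions of powers of the operator. In fact, every bounded self-adjoint operator has a sequence of trial spaces along which each pollution-free method of this kind finds at most countably many interior points of the spectrum. The same loss occurs for the edge spectrum of a Chern insulator truncated to rectangles.
\end{abstract}

\section{Introduction}

Let $\Hs$ be a separable infinite dimensional complex Hilbert space and let $T=T^*\in\B(\Hs)$. We write $\mathfrak{P}(\Hs)$ for the collection of all chains $\Ls_1\subseteq\Ls_2\subseteq\cdots$ of finite dimensional subspaces whose union is dense in $\Hs$. For sets $G_l\subseteq\C$, put
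$$
\llim G_l:=\{z:\ \dist(z,G_l)\to0\},\qquad
\ulim G_l:=\{z:\ \liminf_{l\to\infty}\dist(z,G_l)=0\}.
$$
A projection method tries to recover $\Spec(T)$ from the matrices
$$
X(T,\Ls)=(X_1,\dots,X_k),\qquad X_j:=PT^j|_{\Ls},
$$
where $P$ is the orthogonal projection onto $\Ls$, and $\Ls$ runs through a chain $(\Ls_l)\in\mathfrak{P}(\Hs)$.

The Galerkin method uses the eigenvalues of $X_1$. They approach every point of $\Spec(T)$, but they can also converge to points outside it. This is spectral pollution (see, e.g., \cite{DP,LS}). E.B.~Davies \cite{D} proposed using the second order relative spectrum, which is the set of roots of $\det(\lambda^2I-2\lambda X_1+X_2)$. Its real limit points always belong to $\Spec(T)$ (\cite{S1,LS}), and L.~Boulton \cite{B1,B2} proved that they include the discrete spectrum. Whether they include all of $\Spec(T)$ was asked in \cite{S1}. E.~Shargorodsky \cite{S2} gave a negative answer. He constructed, among other examples, an operator whose spectrum is an interval and a very rapidly growing chain along which the second order relative spectra shrink to one point.

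The construction in \cite{S2} rests on an exact factorisation of this particular quadratic pencil into triangular factors. One might therefore hope to remove the defect by changing the pencil, by using higher powers of $T$, or by solving several eigenvalue problems and pooling the results. We show that none of this can succeed. The class of methods we consider is the following.

\begin{definition}\label{def}
An \emph{algebraic method} is a sequence $f=(f_n)_{n\in\N}$, where $f_n(\lambda;X)$ is a complex polynomial in $\lambda$ and in the entries of a $k$-tuple $X$ of $n\times n$ matrices, $k$ is fixed, and
\begin{itemize}
\item[(M1)] $f_n(\lambda;V^*XV)=f_n(\lambda;X)$ for all unitary matrices $V$;
\item[(M2)] $f_{n+n'}(\lambda;X\oplus X')=f_n(\lambda;X)f_{n'}(\lambda;X')$;
\item[(M3)] the degree of $f_n$ in any single matrix entry is at most $d$, where $d\in\N$ does not depend on $n$.
\end{itemize}
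For $\dim\Ls=n$, let
$$
\Spec_f(T,\Ls):=\{\lambda\in\C:\ f_n(\lambda;X(T,\Ls))=0\}.
$$
The method is \emph{pollution-free} if $\R\cap\llim\Spec_f(T,\Ls_l)\subseteq\Spec(T)$ for all $T=T^*\in\B(\Hs)$ and all $(\Ls_l)\in\mathfrak{P}(\Hs)$.
\end{definition}

Condition (M1) says that the result does not depend on the orthonormal basis in $\Ls$, and (M2) says that uncoupled problems are treated independently. The basic example is $f_n=\det F(\lambda;X)$, where $F$ is a fixed square block matrix whose blocks are arbitrary noncommutative polynomials in $\lambda I,X_1,\dots,X_k$. It satisfies (M3), since adding $z$ to one entry of $X_j$ changes $F$ by a polynomial in $z$ of bounded degree with coefficients of bounded rank. Thus the definition covers the Galerkin method, relative spectra of all orders \cite{D,S1}, harmonic Ritz values with a fixed shift, dissipative matrices such as $X_1+i(X_2-X_1^2)$, and finite unions of any of these. Note that a pollution-free method is allowed to have non-real limit points.

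\begin{theorem}\label{Main}
For every $T=T^*\in\B(\Hs)$ there exists $(\Ls_l)\in\mathfrak{P}(\Hs)$ such that, for every pollution-free algebraic method $f$, the closed set
$$
\ulim\Spec_f(T,\Ls_l)
$$
contains at most countably many interior points of $\Spec(T)\subset\R$. Apart from the points of a finite set $E_f$ which depends only on $f$, all of them are isolated points of this limit set.
\end{theorem}

In particular, no algebraic method both avoids pollution and approximates the whole spectrum of every bounded self-adjoint operator along every chain. The chain in Theorem \ref{Main} does not depend on $f$. If $\Spec(T)$ is an interval, even countably many pollution-free algebraic methods, each taken to its limit, find only a countable part of it.

It was asked in \cite{S2} whether the loss of spectrum can occur when the growth of $\dim\Ls_l$ is restricted, and its relevance to practical computations was left open there. Our second result shows that all pollution-free algebraic methods lose an interval of the spectrum in a standard lattice problem. Let $U$ and $S$ be the forward shifts in the first and the second variable on $\ell^2(\Z\times\N_0)$, where $\N_0=\{0,1,\dots\}$, and let
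\begin{equation}\label{chern}
H_1:=\begin{pmatrix}
\frac12(U+U^*) & S-I+\frac1{2i}(U-U^*)\\[2pt]
S^*-I+\frac1{2i}(U-U^*) & -\frac12(U+U^*)
\end{pmatrix}.
\end{equation}
Up to a change of gauge, this is the Qi--Wu--Zhang model of a Chern insulator \cite{QWZ} on a half-plane. Its bulk gap $(-1,1)$ is filled with edge spectrum.

\begin{theorem}\label{Chern}
Let $M_l\in\N$ be nondecreasing with $M_l/\log l\to\infty$, and let $\Ls_l$ consist of all $\C^2$-valued functions supported in $\{-l,\dots,l\}\times\{0,\dots,M_l-1\}$. Then $[-1,1]\subset\Spec(H_1)$, while
$$
(-1,1)\cap\ulim\Spec_f(H_1,\Ls_l)
$$
is at most countable for every pollution-free algebraic method $f$.
\end{theorem}

One can take, for example, $\dim\Ls_l=O(l\log^2l)$.

These theorems concern a class of eigenvalue problems, and not computability. The spectrum can be recovered from $X_1$ and $X_2$ by minimising residuals at a growing number of test points (\cite{D,DP,CRH}, see also Remark \ref{tensor}), and this has been done for topological insulators in \cite{CHTW}. For particular operators and truncations, a remedy for pollution need not hide any spectrum. M.J.~Colbrook and M.~Marletta \cite{CM} have recently proved this for Schr\"odinger operators with a fixed dissipative barrier.

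The proof goes as follows. We first show that an algebraic method is locally the Galerkin method for a matrix polynomial in $T$. Absence of pollution then forces a polynomial bound for the inverse at real points. The edge waves of \eqref{chern} travel in one direction only, so moving $\lambda$ off the real line multiplies them all by the same exponential weight. This weight can be removed by a similarity, and invertibility spreads from a real point to a punctured disk of fixed size. Finally, a variant of \eqref{chern} is transplanted into an arbitrary operator.

\section{Auxiliary results}\label{aux}

Below, $C$, $c$ and $\alpha$ denote positive constants whose values may change from line to line. Given $s\times s$ matrix functions $A_0(\lambda),\dots,A_k(\lambda)$, put
$$
A(\lambda,t):=\sum_{j=0}^kA_j(\lambda)t^j .
$$
For a bounded operator $T$ and a closed subspace $\Ls$, let $A_\Ls(\lambda,T)$ be the compression of $\sum_jA_j(\lambda)\otimes T^j$ to $\C^s\otimes\Ls=\Ls^s$. We call $A$ \emph{admissible at} $x\in\R$ if the $A_j$ are holomorphic near $x$ and
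\begin{itemize}
\item[(A1)] $A_\Ls(x,T)$ is invertible for every Hermitian matrix $T$ with $x\notin\Spec(T)$ and every subspace $\Ls\ne\{0\}$;
\item[(A2)] $\det A(\lambda,t)=(\lambda-t)^\mu g(\lambda,t)$, where $\mu\in\N_0$, $g$ is holomorphic near $(x,x)$ and $g(x,x)\ne0$.
\end{itemize}

\begin{proposition}\label{repr}
For every pollution-free algebraic method $f$ there is a finite set $E_f\subset\R$ with the following property. If $x\in\R\setminus E_f$, then there exist an $A$ admissible at $x$ and a neighbourhood of $x$ in which
\begin{equation}\label{detrep}
f_n(\lambda;X(T,\Ls))=\det A_\Ls(\lambda,T)
\end{equation}
for all $n$, $T$ and $\Ls$ with $\dim\Ls=n$.
\end{proposition}

We need two facts from algebra, valid over an algebraically closed field $\mathbb K$ of characteristic zero. First, a polynomial in a tuple of $n\times n$ matrices which is invariant under simultaneous similarity is a polynomial in the traces of words in these matrices, and the traces of cyclically distinct nonempty words satisfy no relation of degree at most $n$ in the matrix entries \cite{Pr}. Second, let $\tau$ be a linear functional on a unital $\mathbb K$-algebra such that $\tau(yy')=\tau(y'y)$, and let
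$$
\Sigma_r(y_1,\dots,y_r):=\sum_{\pi}\operatorname{sgn}(\pi)\prod_{(i_1\dots i_j)}\tau(y_{i_1}\cdots y_{i_j}),
$$
where $\pi$ runs over the permutations of $\{1,\dots,r\}$ and the product is over the cycles of $\pi$. If $\tau(1)=s\in\N$ and $\Sigma_{s+1}\equiv0$, then $\tau$ is the trace of an $s$-dimensional representation (\cite{Ro}, following \cite{Ta}). Related uses of trace invariants for determinants of pencils can be found in \cite{KV}.

\begin{proof}
Suppose $T_0$ is a Hermitian $n\times n$ matrix and $x\in\R\cap\Spec_f(T_0,\Ls)$. Take $T=T_0\oplus T_0\oplus\cdots$ and $\Ls_l=(\C^n)^{l-1}\oplus\Ls\oplus\{0\}\oplus\cdots$. By (M2), $x\in\Spec_f(T,\Ls_l)$ for all $l$. Since $f$ is pollution-free, it follows that
\begin{equation}\label{np}
\R\cap\Spec_f(T_0,\Ls)\subseteq\Spec(T_0).
\end{equation}
In particular, the polynomial $f_1(\lambda;t,\dots,t^k)$ is not zero. Write it as $(\lambda-t)^\mu g(\lambda,t)$ with $g(\lambda,\lambda)\not\equiv0$, and include the real zeros of $g(\lambda,\lambda)$ in $E_f$. Then (A1) and (A2) will follow from \eqref{detrep}.

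Let $\mathbb K$ be the algebraic closure of $\C(\lambda)$. It is enough to find $A_j\in\mathbb K^{s\times s}$ such that
\begin{equation}\label{lin}
f_n(\lambda;X)=\det\Big(A_0\otimes I+\sum_{j=1}^kA_j\otimes X_j\Big),\qquad n\in\N .
\end{equation}
Indeed, the entries of the $A_j$ lie in a finite extension of $\C(\lambda)$, so they can be realised simultaneously as holomorphic functions near any point outside a finite set. We add the real points of that set to $E_f$.

Shifting the $X_j$ by scalars, we may assume that $f_1(\lambda;0)\not\equiv0$. Put $h_n(X):=f_n(\lambda;X)/f_1(\lambda;0)^n$, so that $h_n(0)=1$. Since the unitary group is Zariski dense in the general linear group, $h_n$ is invariant under similarity. For $n\ge r$, the homogeneous part of degree $r$ of the formal series $\log h_n$ is therefore a uniquely determined polynomial $p_r$ in the traces of cyclic words. As $h_{n+1}(X\oplus0)=h_n(X)$, the same $p_r$ serves for all $n$. The identity $h_{2n}(X\oplus X)=h_n(X)^2$ shows that doubling all the arguments of $p_r$ doubles its value. Hence $p_r$ is linear, and
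\begin{equation}\label{log}
-\log h_n(X)=\sum_{w}\frac{\tau(w)}{|w|}\,\tr w(X).
\end{equation}
Here $w$ runs over the nonempty words in $k$ letters, $|w|$ is the length of $w$, and $\tau(w)\in\mathbb K$ is invariant under cyclic permutations of $w$. Set $s:=kd$, $\tau(1):=s$, and extend $\tau$ linearly to the free algebra.

Let $y=\sum_it_iw_i$ be a finite complex linear combination of nonempty words. Form a graph from directed cycles having one common vertex $o$, the edges of the $i$-th cycle being labelled, starting at $o$, by the letters of $w_i$. Give the first edge of this cycle the weight $zt_i$ and the other edges the weight $1$. Let $X_j$ be the weighted adjacency matrix of the edges labelled $j$. The right-hand side of \eqref{log} becomes a sum over closed walks, and only finitely many of them contribute to each power of $z$. Grouping the walks which visit $o$ exactly $r$ times and moving their starting points to $o$, we get
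\begin{equation}\label{bouquet}
h_n(X)=\exp\Big(-\sum_{r\ge1}\frac{\tau(y^r)}{r}z^r\Big).
\end{equation}
The variable $z$ occurs in only one row of each $X_j$. A matrix of rank one is similar to a multiple of a matrix unit, so (M3) implies that \eqref{bouquet} is a polynomial in $z$ of degree at most $s$. By Newton's formulae, its coefficient of $z^{s+1}$ is $\pm\Sigma_{s+1}(y,\dots,y)/(s+1)!$. By polarisation, the symmetric multilinear form $\Sigma_{s+1}$ vanishes on nonempty words. Also
$$
\Sigma_{s+1}(y_1,\dots,y_s,1)=(\tau(1)-s)\Sigma_s(y_1,\dots,y_s)=0 .
$$
Thus $\Sigma_{s+1}\equiv0$, and $\tau(w)=\tr w(B)$ for some $B_1,\dots,B_k\in\mathbb K^{s\times s}$. Now \eqref{log} says that $h_n(X)=\det(I-\sum_jB_j\otimes X_j)$. Multiplying the first block row by $f_1(\lambda;0)$ gives \eqref{lin}.
\end{proof}

The next lemma turns (A1) into an estimate which does not depend on the dimension. It allows $x$ to lie in $\Spec(T)$. The passage to a subspace of bounded dimension is a familiar device in the theory of noncommutative polynomials (cf.\ \cite{He}), and the operators $B\pm iQ$ below are in the spirit of the dissipative perturbations in \cite{St}.

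\begin{lemma}\label{stab}
Let $A$ be admissible at $x$ and let $\rho>0$. There exist $C,\alpha>0$ with the following property. If $T=T^*$, $\|T\|\le\rho$, $\Ls$ is a closed subspace, $0<\gamma\le1$ and
\begin{equation}\label{kry}
\|(T-x)u\|\ge\gamma\|u\|\quad\text{for all } u\in\Ls+T\Ls+\dots+T^k\Ls,
\end{equation}
then $A_\Ls(x,T)$ is invertible and $\|A_\Ls(x,T)^{-1}\|\le C\gamma^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $0\ne v\in\Ls^s$, and let $y$ be either $A_\Ls(x,T)v$ or $A_\Ls(x,T)^*v$. It suffices to prove that $\|y\|\ge c\gamma^\alpha\|v\|$. Let $\M_0$ be the span of the components of $v$ and $y$. Then $y=A_{\M_0}(x,T)v$ or $y=A_{\M_0}(x,T)^*v$, respectively. Put
$$
\M_1:=\M_0+T\M_0+\dots+T^k\M_0,\qquad\M_2:=\M_1+T\M_1 .
$$
Let $B$ be the compression of $T-x$ to $\M_2$, let $Q$ be the orthogonal projection of $\M_2$ onto $\M_2\ominus\M_1$, and consider the Hermitian operator
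$$
T':=xI+\begin{pmatrix}B&Q\\Q&-B\end{pmatrix}\quad\text{on }\M_2\oplus\M_2 .
$$
Its size is at most $4s(k+2)$, and $\|T'\|\le\rho':=\rho+2|x|+1$. Since $T'(u,0)=(Tu,0)$ for $u\in\M_1$, we have $A_{\M_0\oplus\{0\}}(x,T')=A_{\M_0}(x,T)$.

Let $u\in\M_2$ be a unit vector and suppose $\delta:=\|(B\pm iQ)u\|\le1$. Taking the imaginary part of $((B\pm iQ)u,u)$ gives $\|Qu\|^2\le\delta$. The vector $u':=u-Qu$ belongs to $\M_1$, so \eqref{kry} implies
$$
\gamma(1-\sqrt\delta)\le\|(T-x)u'\|=\|(B\pm iQ)u'\|\le\delta+(\|B\|+1)\sqrt\delta .
$$
Hence $\delta\ge\gamma^2/(\|B\|+3)^2$. If $(T'-x)(u_1,u_2)=(y_1,y_2)$, then $y_1\pm iy_2=(B\pm iQ)(u_1\mp iu_2)$. It follows that $\dist(x,\Spec(T'))\ge c\gamma^2$.

We now use the {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $\phi$ and $\psi$ are continuous semi-algebraic functions on a compact semi-algebraic set and $\psi$ vanishes wherever $\phi$ does, then $|\psi|^\alpha\le C|\phi|$ for some $C,\alpha$. By (A1), it applies to
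$$
\phi(Y)=|\det A_{\C^{n_0}}(x,Y)|,\qquad\psi(Y)=|\det(Y-x)|
$$
on the set of Hermitian $n\times n$ matrices $Y$ with $\|Y\|\le\rho'$. There are only finitely many pairs $n_0\le n\le4s(k+2)$. Therefore $|\det A_{\M_0}(x,T)|\ge c\gamma^\alpha$. The size and the norm of $A_{\M_0}(x,T)$ are bounded, so its smallest singular value is at least $c\gamma^\alpha$.
\end{proof}

We also need a result on Toeplitz matrices with operator entries. Its main assumption is that the only singularity of the inverse symbol near the unit circle does not move with $\lambda$.

\begin{lemma}\label{toep}
Let $\K$ be a Hilbert space, $\Omega$ an open disk centred at $x$, and $\mathbb A$ an open annulus containing the unit circle. Let $\Phi(\lambda,\zeta)=\sum_{|j|\le b}\Phi_j(\lambda)\zeta^j$ with holomorphic $\Phi_j:\Omega\to\B(\K)$, and let $G_N(\lambda):=(\Phi_{p-q}(\lambda))_{p,q=1}^N$. Suppose that
\begin{itemize}
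\item[(a)] $\Phi$ is invertible on $\Omega\times(\mathbb A\setminus\{1\})$ and
$$
\Phi(\lambda,\zeta)^{-1}=\Psi(\lambda,\zeta)+\sum_{j=1}^\mu R_j(\lambda)(\zeta-1)^{-j},
$$
where $\Psi$ is holomorphic on $\Omega\times\mathbb A$ and the $R_j$ are holomorphic and of bounded rank on $\Omega$;
\item[(b)] $G_N(x)$ is invertible and $\|G_N(x)^{-1}\|\le CN^\alpha$ for all $N$.
\end{itemize}
Then there is an open disk $\Omega'$ centred at $x$ such that, on each compact subset of $\Omega'\setminus\{x\}$, the operators $G_N(\lambda)$ are invertible for all large $N$ and the norms of their inverses are bounded by a polynomial in $N$.
\end{lemma}

\begin{proof}
Shrinking $\Omega$ and $\mathbb A$, we may assume that $\Phi_j$, $R_j$ and $\Psi$ are bounded. Let $N>2b$ and identify $\K^N$ with the space of sequences $(u_p)_{p\in\Z}$ such that $u_{p+N}=-u_p$. The operator $(\Lambda_Nu)_p:=\sum_j\Phi_j(\lambda)u_{p-j}$ on this space is unitarily equivalent to the direct sum of $\Phi(\lambda,\zeta)$ over the roots of $\zeta^N=-1$. So it is invertible and $\|\Lambda_N^{-1}\|\le CN^\mu$.

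Let $Ju:=(u_p)_{-b<p\le b}\in\K^{2b}$. Then $G_N=\Lambda_N+J^*VJ$, where $V_{pq}=-\Phi_{p-q}(\lambda)$ if exactly one of $p,q$ is positive, and $V_{pq}=0$ otherwise. Note that $V$ does not depend on $N$. The operators $G_N$ and $\Gamma_N:=I+VJ\Lambda_N^{-1}J^*$ are invertible simultaneously, and
\begin{equation}\label{wood}
\Gamma_N^{-1}=I-VJG_N^{-1}J^*,\qquad
G_N^{-1}=\Lambda_N^{-1}-\Lambda_N^{-1}J^*\Gamma_N^{-1}VJ\Lambda_N^{-1}.
\end{equation}
The entries of $J\Lambda_N^{-1}J^*$ are
$$
\frac1N\sum_{\zeta^N=-1}\zeta^{q-p}\,\Phi(\lambda,\zeta)^{-1},\qquad -b<p,q\le b .
$$
Split $\zeta^{q-p}\Phi^{-1}$ into its principal part at $\zeta=1$ and a function holomorphic in $\mathbb A$. The mean of the latter over the roots equals its zeroth Laurent coefficient up to $O(e^{-cN})$. The mean of $(\zeta-1)^{-j}$ is a polynomial in $N$, as one sees by differentiating
$$
\frac1N\sum_{\zeta^N=-1}\frac1{t-\zeta}=\frac{t^{N-1}}{t^N+1}
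$$
at $t=1$. Consequently, uniformly in $\Omega$,
\begin{equation}\label{asym}
\Gamma_N(\lambda)=\Gamma(\lambda,N)+O(e^{-cN}),
\end{equation}
where $\Gamma(\lambda,N)$ is a polynomial in $N$ with bounded holomorphic coefficients, and all the coefficients except the constant term have bounded rank.

By (b), \eqref{wood} and \eqref{asym}, $\Gamma(x,N_0)$ is invertible for some $N_0$. So for $\lambda$ near $x$ we can write
$$
\Gamma(\lambda,N_0)^{-1}\Gamma(\lambda,N)=I+K(\lambda,N),
$$
where $K$ is a polynomial in $N$ with holomorphic coefficients of bounded rank, and $\operatorname{rank}K\le\nu$ for a fixed $\nu$. The determinant $\det(I+K(\lambda,N))$ is a polynomial in $N$ with holomorphic coefficients, and it equals $1$ at $N=N_0$. Take its highest coefficient which is not identically zero, and choose $\Omega'$ so small that this coefficient has no zeros in $\Omega'\setminus\{x\}$. On a compact subset of $\Omega'\setminus\{x\}$ we then have $|\det(I+K)|\ge c$ for large $N$. Since $K$ is the orthogonal sum of zero and a matrix of size at most $2\nu$,
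$$
\|(I+K)^{-1}\|\le1+\frac{(1+\|K\|)^{2\nu}}{|\det(I+K)|}\le CN^\alpha .
$$
The assertion follows from \eqref{asym} and \eqref{wood}.
\end{proof}

We now describe two model operators. Let
$$
\beta(\zeta):=\frac{\zeta+\zeta^{-1}}2,\qquad\sigma(\zeta):=\frac{\zeta-\zeta^{-1}}{2i},\qquad\kappa(\zeta):=1-\sigma(\zeta),
$$
and let $S$ be the forward shift on $\ell^2=\ell^2(\N_0)$. The variable in $\N_0$ is denoted by $m$ and the variable in $\Z$ by $p$. The Fourier transform $(u_p)\mapsto\sum_pu_p\zeta^p$ takes the operator \eqref{chern} into multiplication by
$$
H_1(\zeta)=\begin{pmatrix}\beta&S-\kappa\\S^*-\kappa&-\beta\end{pmatrix}\quad\text{on }\K=\ell^2\oplus\ell^2 .
$$
The second operator $H_2$ acts on $\ell^2(\Z;\K)$ with $\K=\ell^2\oplus\ell^2\oplus\cdots$ and has the symbol
$$
H_2(\zeta)=\beta I+\frac{\sigma^2}8\,W,\qquad
W=\begin{pmatrix}
0&S-\kappa&&&\\
S^*-\kappa&0&I&&\\
&I&0&I&\\
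&&\ddots&\ddots&\ddots
\end{pmatrix}.
$$
On the unit circle, $\beta$ and $\sigma$ are real, $\beta^2+\sigma^2=1$ and $\|W\|\le4$. Hence $H_2(\zeta)$ is self-adjoint there and
\begin{equation}\label{norm}
\|H_2(\zeta)\|\le|\beta|+(1-\beta^2)/2\le1 .
\end{equation}

Let $H$ stand for either operator, and write $v=(v_0,v_1,\dots)$ for elements of $\K$. For $j\in\N_0$, put $\K^{(j)}:=\K$ if $H=H_1$, and $\K^{(j)}:=\{v:\ v_i=0\text{ for }i>j\}$ if $H=H_2$. In both cases $H(\zeta)\K^{(j)}\subseteq\K^{(j+1)}$, and $H$ moves supports by at most $3$ in $p$ and by at most $1$ in $m$.

If $|\kappa(\zeta)|<1$, which is the case near every point of the open upper half of the unit circle, define $e(\zeta)\in\K^{(0)}$ and $\Pi(\zeta)\in\B(\K)$ by
$$
e(\zeta):=\big((\kappa^m)_{m\ge0},0,\dots\big),\qquad
\Pi(\zeta)v:=(1-\kappa^2)\Big(\sum_{m\ge0}\kappa^mv_0(m)\Big)e(\zeta).
$$
Then $\Pi$ is a holomorphic idempotent of rank one, it is an orthogonal projection when $|\zeta|=1$, and
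\begin{equation}\label{edge}
H(\zeta)\Pi(\zeta)=\Pi(\zeta)H(\zeta)=\beta(\zeta)\Pi(\zeta).
\end{equation}
For $\lambda$ near $(-1,1)$ put $a(\lambda):=\lambda+i\sqrt{1-\lambda^2}$, so that $\beta(a(\lambda))=\lambda$.

\begin{lemma}\label{model}
Let $x\in(-1,1)$ and $k\in\N$. There is $\gamma>0$ such that the following holds for $|\zeta|=1$ and $v\in\K^{(k)}$.
\begin{itemize}
\item[(i)] $\|(H(\zeta)-x)v\|\ge\gamma\|v\|$ in each of the following cases: $v$ vanishes at $m=0$; $\sigma(\zeta)\le0$; $\sigma(\zeta)>0$ and $v\perp e(\zeta)$.
\item[(ii)] $\|(H(\zeta)-x)v\|\ge\gamma\,|\zeta-a(x)|\,\|v\|$ in all cases.
\end{itemize}
\end{lemma}

\begin{proof}
Since $S$ is an isometry and $\kappa\ge0$, the operator $S-\kappa$ is bounded below by $|1-\kappa|=|\sigma|$. In the three cases of (i) we also have
\begin{equation}\label{low}
\|(S^*-\kappa)v_0\|\ge|\sigma|\,\|v_0\| .
\end{equation}
Indeed, $\|S^*v_0\|=\|v_0\|$ in the first case, $\kappa\ge1$ in the second, and $v_0\perp\ker(S^*-\kappa)$ in the third. Therefore
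$$
\|H_1(\zeta)v\|^2=\beta^2\|v\|^2+\|(S^*-\kappa)v_0\|^2+\|(S-\kappa)v_1\|^2\ge\|v\|^2,
$$
which proves (i) for $H_1$.

Let $\delta:=\|(H_2(\zeta)-x)v\|$. If $\sigma^2\le(1-|x|)/3$, then
$$
\delta\ge(|\beta|-|x|-\sigma^2/2)\|v\|\ge\tfrac12(1-|x|)\|v\|.
$$
Otherwise, the component of $(H_2(\zeta)-x)v$ with index $i+1$ gives $\|v_i\|\le C(\delta+\|v_{i+1}\|+\|v_{i+2}\|)$ for $i\ge1$. Taking $i=k,k-1,\dots,1$, we get $\|v_i\|\le C\delta$ for $i\ge1$. The component with index $1$ and \eqref{low} then give $\|v_0\|\le C\delta$. This proves (i) for $H_2$.

By (i) and \eqref{edge}, it remains to check (ii) for $v=e(\zeta)$, where $\zeta=e^{i\theta}$, $0<\theta<\pi$. If $a(x)=e^{i\theta_0}$, $0<\theta_0<\pi$, then
$$
|\beta(\zeta)-x|=\sin\frac{\theta+\theta_0}2\,|\zeta-a(x)|\ge c\,|\zeta-a(x)| .
$$
It is now enough to decrease $\gamma$.
\end{proof}

For $N\in\N$ and $M\in\N\cup\{\infty\}$, let $\Rs_{N,M}$ be the subspace of $\ell^2(\Z;\K^{(0)})$ consisting of the vectors supported in $\{1\le p\le N,\ 0\le m<M\}$. It is finite dimensional if $M<\infty$.

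\begin{lemma}\label{mainl}
Let $A$ be admissible at $x\in(-1,1)$, and let $M=M(N)\in\N$ satisfy $M/\log N\to\infty$. There is an open disk $\Omega$ centred at $x$ such that, on each compact subset of $\Omega\setminus\{x\}$ and for all large $N$, the matrix $A_{\Rs_{N,M}}(\lambda,H)$ is invertible and
$$
\|A_{\Rs_{N,M}}(\lambda,H)^{-1}\|\le2^N .
$$
\end{lemma}

\begin{proof}
We conjugate by an exponential weight, as in the study of banded Toeplitz matrices by P.~Schmidt and F.~Spitzer \cite{SS}. Let $D_\lambda$ be multiplication by $a(\lambda)^p$, and put
$$
G_{N,M}(\lambda):=D_\lambda A_{\Rs_{N,M}}(\lambda,H)D_\lambda^{-1},\qquad
\Phi(\lambda,\zeta):=A_{\K^{(0)}}\big(\lambda,H(a(\lambda)\zeta)\big).
$$
Then $G_{N,\infty}(\lambda)$ is the $N\times N$ Toeplitz matrix with the symbol $\Phi(\lambda,\cdot)$, and $G_{N,M}(\lambda)$ is its compression to $\Rs_{N,M}^s$. In particular, these operators are bounded and Lipschitz in $\lambda$ near $x$, uniformly in $N$ and $M$. The operator $D_x$ is unitary.

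\emph{Step 1: the symbol.} Let us verify condition (a) of Lemma \ref{toep}. If $|\zeta|=1$ and $\zeta\ne1$, then $\Phi(x,\zeta)$ is invertible by Lemmas \ref{stab} and \ref{model}(ii). For $(\lambda,\zeta)$ near $(x,1)$, put $\xi:=a(\lambda)\zeta$ and $\widehat\Pi:=I\otimes\Pi(\xi)$. Since $\Pi(\xi)$ commutes with the orthogonal projection onto $\K^{(0)}$, it follows from \eqref{edge} that
$$
\Phi\widehat\Pi=\widehat\Pi\Phi=A(\lambda,\beta(\xi))\otimes\Pi(\xi).
$$
At $(x,1)$, the operator $\widetilde\Phi:=\Phi(I-\widehat\Pi)+\widehat\Pi$ is the orthogonal sum of an identity and $A_{\Ls}(x,H(a(x)))$ with $\Ls=\K^{(0)}\ominus\C e(a(x))$. By Lemmas \ref{stab} and \ref{model}(i), $\widetilde\Phi$ is invertible at $(x,1)$, and hence near that point. Further,
$$
\beta(\xi)-\lambda=\tfrac12(\zeta-1)\big(a(\lambda)-\xi^{-1}\big),
$$
and the last factor is not zero at $(x,1)$. By (A2), $(\zeta-1)^\mu A(\lambda,\beta(\xi))^{-1}$ is holomorphic near $(x,1)$. So $\Phi$ is invertible there for $\zeta\ne1$, and
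$$
\Phi^{-1}=\widetilde\Phi^{-1}(I-\widehat\Pi)+A(\lambda,\beta(\xi))^{-1}\otimes\Pi(\xi).
$$
The coefficients of the principal part at $\zeta=1$ are combinations, with holomorphic matrix coefficients, of the derivatives $\Pi^{(j)}(a(\lambda))$, $j<\mu$. The rank of $\Pi^{(j)}$ is at most $j+1$. By compactness of the unit circle, (a) holds for a small disk and a thin annulus.

\emph{Step 2: the half-strip.} Let $u\in\sum_{j=0}^kH^j\Rs_{N,\infty}$. Then $u$ takes values in $\K^{(k)}$ and is supported on $n:=N+6k$ consecutive values of $p$. Hence $u\perp U^nu$, where $U$ is the shift in $p$, and
$$
\|u\|\le\|(U^n-a(x)^n)u\|\le n\|(U-a(x))u\|\le\gamma^{-1}n\|(H-x)u\|
$$
by Lemma \ref{model}(ii). Lemma \ref{stab} now gives condition (b) of Lemma \ref{toep}. Thus, on each compact subset of a punctured disk $\Omega\setminus\{x\}$ and for large $N$,
\begin{equation}\label{strip}
\|G_{N,\infty}(\lambda)^{-1}\|\le CN^\alpha .
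\end{equation}

\emph{Step 3: the rectangle.} Let $\chi_j$ be the projection onto the vectors supported in $\{m\ge j\}$, and let $\Ls=\chi_{k+1}\Rs_{N,M}$. All vectors in $\sum_{j=0}^kH^j\Ls$ vanish at $m=0$. By Lemmas \ref{stab} and \ref{model}(i), $A_\Ls(x,H)$ is bounded below uniformly in $N$ and $M$. Shrinking $\Omega$ and using the Lipschitz bound, we obtain
\begin{equation}\label{away}
\|G_{N,M}(\lambda)v\|\ge c\|v\|,\qquad v\in\Ls^s,\ \lambda\in\Omega .
\end{equation}
Write $G=G_{N,M}(\lambda)$, take a unit vector $u\in\Rs_{N,M}^s$, and put $\varepsilon:=\|Gu\|$, $r_j:=\|\chi_ju\|$. The vector $(G\chi_j-\chi_jG)u$ depends only on the part of $u$ in $\{j-k\le m<j+k\}$. Applying \eqref{away} to $\chi_ju$ with $j>k$, we get
$$
r_{j+k}^2\le r_j^2\le C_1\big(\varepsilon^2+r_{j-k}^2-r_{j+k}^2\big),
\quad\text{so}\quad
r_{j+k}^2\le\frac{C_1}{1+C_1}\big(\varepsilon^2+r_{j-k}^2\big).
$$
Iteration gives $r_{M-k}\le C(\varepsilon+e^{-cM})$. The vector $u':=u-\chi_{M-k}u$ satisfies $G_{N,\infty}(\lambda)u'=Gu'$. So \eqref{strip} implies
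$$
1\le r_{M-k}+\|u'\|\le CN^\alpha\big(\varepsilon+e^{-cM}\big).
$$
Since $N^\alpha e^{-cM}\to0$, the square matrix $G$ is invertible for large $N$, with $\|G^{-1}\|\le CN^\alpha$. Finally, $\|D_\lambda\|\,\|D_\lambda^{-1}\|\le(3/2)^N$ on $\Rs^s_{N,M}$ if $\Omega$ is small enough.
\end{proof}

The last lemma is a standard way of making subspaces nested.

\begin{lemma}\label{nest}
Suppose the orthogonal projections $Q_N$ onto finite dimensional subspaces $\M_N\subset\Hs$ converge strongly to $I$. Then there exist $N_1<N_2<\cdots$, a chain $(\Ls_l)\in\mathfrak P(\Hs)$ and unitary operators $V_l:\M_{N_l}\to\Ls_l$ such that $\|V_lu-u\|\le4^{-N_l}\|u\|$ for all $u\in\M_{N_l}$.
\end{lemma}

\begin{proof}
Choose the $N_l$ successively so that $\|(I-Q_{N_{l+1}})Q_{N_l}\|\le4^{-N_l-1}$. For $u\in\M_{N_l}$, the limit $Y_lu:=\lim_{j\to\infty}Q_{N_j}\cdots Q_{N_{l+1}}u$ exists, and $\|Y_lu-u\|\le\frac13\,4^{-N_l}\|u\|$. Since $Y_lu=Y_{l+1}Q_{N_{l+1}}u$, the spaces $\Ls_l:=Y_l\M_{N_l}$ are nested. The estimate shows that their union is dense and that $V_l:=Y_l(Y_l^*Y_l)^{-1/2}$ has the required property.
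\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Chern}}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose first that $\Spec(T)=[-1,1]$ and that $\pm1$ are not eigenvalues of $T$. We will reproduce the matrices $X(H_2,\Rs_{N,N})$ inside $\Hs$ with an error $O(4^{-N})$.

Let $N':=N+\lceil\sqrt N\rceil$ and $t\in(-1,1)$. The difference expression defining $H_2$ also acts on the $\K$-valued sequences satisfying $u_{p+N'}=a(t)^{-N'}u_p$, with the norm taken over $1\le p\le N'$. Denote this operator by $H^{t}$. It is unitarily equivalent to the direct sum of $H_2(\zeta)$ over the roots of $\zeta^{N'}=a(t)^{N'}$. So it is self-adjoint, and $\|H^t\|\le1$ by \eqref{norm}. Regard $\Rs_{N,N}$ as a subspace of the space of these sequences. Its periodic copies are more than $\sqrt N$ apart, and hence
\begin{equation}\label{same}
X_j(H^t,\Rs_{N,N})=X_j(H_2,\Rs_{N,N})\quad\text{if }3j\le\sqrt N .
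\end{equation}
The sequence $a(t)^{-p}e(a(t))$ is an eigenvector of $H^t$ with the eigenvalue $t$. Let $g^t$ be its normalisation. Then
$$
\eta_N(t):=\dist(g^t,\Rs_{N,N})^2=1-\frac N{N'}\Big(1-\big(1-\sqrt{1-t^2}\,\big)^{2N}\Big),
$$
which tends to $0$ locally uniformly on $(-1,1)$ as $N\to\infty$.

Partition $[-1,1]$ into intervals of length $4^{-N}$, and let $\varphi_N$ map each of them to its midpoint. The operator $\varphi_N(T)$ has finite spectrum, and every midpoint is an eigenvalue of infinite multiplicity. Fix a dense sequence $h_1,h_2,\dots$ in $\Hs$. Choose orthonormal eigenvectors $g_1,\dots,g_\nu$ of $\varphi_N(T)$, with eigenvalues $t_1,\dots,t_\nu$, whose span contains $h_1,\dots,h_N$. Put
$$
\widehat T:=\bigoplus_{i=1}^\nu H^{t_i},\qquad\widehat\Ls:=\bigoplus_{i=1}^\nu\Rs_{N,N}.
$$
Let $\widehat g_i$ be the vector $g^{t_i}$ in the $i$-th summand. Then $\varphi_N(\widehat T)\widehat g_i=t_i\widehat g_i$. Mapping each eigenspace of $\varphi_N(\widehat T)$ into the corresponding eigenspace of $\varphi_N(T)$, we find an isometry $V$ into $\Hs$ such that
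$$
V\varphi_N(\widehat T)=\varphi_N(T)V,\qquad V\widehat g_i=g_i,\quad i=1,\dots,\nu .
$$
As $|\varphi_N(t)-t|\le4^{-N}$, we have
\begin{equation}\label{mom}
\|V^*T^jV-\widehat T^j\|\le2j\,4^{-N},\qquad j\in\N .
\end{equation}

Let $\M_N:=V\widehat\Ls$. If $h\in\{h_1,\dots,h_N\}$, then
$$
\dist(h,\M_N)^2=\sum_{i=1}^\nu\eta_N(t_i)|(h,g_i)|^2=\big((\eta_N\circ\varphi_N)(T)h,h\big).
$$
For fixed $h$ this tends to $0$ by dominated convergence, because the spectral measure of $T$ has no mass at $\pm1$. So Lemma \ref{nest} applies and gives $(\Ls_l)\in\mathfrak P(\Hs)$. No method has been used in this construction.

Now let $f$ be a pollution-free algebraic method, let $x\in(-1,1)\setminus E_f$, and take $A$ from Proposition \ref{repr}. Write $N=N_l$. By \eqref{same}, \eqref{mom} and Lemma \ref{nest}, the matrix $A_{\Ls_l}(\lambda,T)$ is, for large $l$, unitarily equivalent to
$$
\bigoplus_{i=1}^\nu A_{\Rs_{N,N}}(\lambda,H_2)+O(4^{-N}),
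$$
uniformly for $\lambda$ near $x$. By Lemma \ref{mainl}, the inverse of the first term has norm at most $2^N$ on any compact subset of a punctured disk $\Omega\setminus\{x\}$, provided $l$ is large. So the sum is invertible there, and \eqref{detrep} gives
\begin{equation}\label{iso}
\Omega\cap\ulim\Spec_f(T,\Ls_l)\subseteq\{x\}.
\end{equation}
An increasing affine change of both $\lambda$ and $t$ preserves admissibility. Therefore the same argument works with any bounded open interval in place of $(-1,1)$.

Finally, let $T$ be arbitrary and let $\Delta_1,\Delta_2,\dots$ be the components of the interior of $\Spec(T)$. Let $\Hs_i$ be the spectral subspace of $T$ corresponding to $\Delta_i$, and let $\Hs_0$ be the orthogonal complement of their sum. For $i\ge1$, the spectrum of $T|_{\Hs_i}$ is $\overline{\Delta_i}$, and its endpoints are not eigenvalues of $T|_{\Hs_i}$. Construct $(\Ls_l^{(i)})\in\mathfrak P(\Hs_i)$ as above, take any chain $(\Ls^{(0)}_l)$ of finite dimensional subspaces with dense union in $\Hs_0$, and put $\Ls_l:=\bigoplus_{0\le i\le l}\Ls_l^{(i)}$. Then $(\Ls_l)\in\mathfrak P(\Hs)$.

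Let $x\in\Delta_i\setminus E_f$ and $l\ge i$. The point $x$ is not in the spectrum of $T':=T|_{\Hs\ominus\Hs_i}$. By Lemma \ref{stab}, the matrices $A_{\Ls_l\ominus\Ls_l^{(i)}}(\lambda,T')$ have uniformly bounded inverses at $\lambda=x$. So they are invertible in a neighbourhood of $x$ which does not depend on $l$. By (M2), \eqref{iso} holds for $T$ and $(\Ls_l)$ with some disk $\Omega$ centred at $x$. Since a subset of $\C$ has at most countably many isolated points, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Chern}]
The symbol $H_1(\zeta)$ is norm continuous, so $\Spec(H_1)$ contains $\Spec(H_1(\zeta))$ for every $\zeta$ on the unit circle. By \eqref{edge}, it contains $[-1,1]$. The space $\Ls_l$ is a translate in $p$ of $\Rs_{2l+1,M_l}$. Proposition \ref{repr} and Lemma \ref{mainl} give \eqref{iso} with $T=H_1$ for every $x\in(-1,1)\setminus E_f$, and the assertion follows.
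\end{proof}

\section{Concluding remarks}

\begin{remark}\label{points}
The exceptional points in Theorems \ref{Main} and \ref{Chern} cannot be excluded. For a finite set $E\subset\R$, consider the algebraic method
$$
f_n(\lambda;X)=\prod_{t\in E}\det\big((\lambda-t)I-i(X_2-2tX_1+t^2I)\big).
$$
Its roots are the numbers $t+iy$, where $t\in E$ and $y$ is an eigenvalue of $P(T-t)^2|_\Ls$. Along any chain, the smallest such $y$ decreases to $\dist(t,\Spec(T))^2$. So the method is pollution-free and its real limit set is always $E\cap\Spec(T)$. Theorem \ref{Main} says that, in the worst case, no pollution-free algebraic method sees more of the interior of the spectrum than a countable list of such tests.
\end{remark}

\begin{remark}\label{tensor}
Polynomial dependence on the data and (M1) are not by themselves an obstruction. Consider the $n^2\times n^2$ matrix
$$
Z=X_1\otimes I+i\big(I\otimes X_2-2X_1\otimes X_1+X_1^2\otimes I\big).
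$$
It is normal, and its eigenvalues are those of Remark \ref{points} with $E=\Spec(X_1)$. This is the practice of testing Galerkin eigenvalues by their minimal residuals \cite{DP}, written as a single eigenvalue problem. Since $y\ge\dist(t,\Spec(T))^2$, there is no pollution. If $u\in\Ls$ is a unit vector with $\|(T-x)u\|\le\varepsilon$, then $Z$ has an eigenvalue $t+iy$ with $|t-x|\le\varepsilon$ and $y\le4\varepsilon^2$. So the whole spectrum is approximated along every chain. The characteristic polynomial of $Z$ satisfies neither (M2) nor (M3).
\end{remark}

Definition \ref{def} describes a rule that is fixed in advance. It does not cover procedures which adjust their coefficients to the data or to $\dim\Ls$, or which use two trial spaces at once. Also, if $f_n(\cdot\,;X(T,\Ls))$ vanishes identically for some data, then the method counts as polluting. Procedures which first discard the singular part of a pencil are therefore not covered.

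The chain in Theorem \ref{Chern} grows slowly, but it adds many basis vectors at each step.

{\bf Question:} {\it Does every pollution-free algebraic method lose a part of the spectrum along some chain with $\dim\Ls_l=l$?}

Our construction uses a wave whose energy sweeps through an interval of the spectrum, and it gives no information about boundary points of $\Spec(T)$.

{\bf Question:} {\it Is there a pollution-free algebraic method which approximates the boundary of $\Spec(T)$, and hence every nowhere dense spectrum, for all $T=T^*\in\B(\Hs)$ and all $(\Ls_l)\in\mathfrak P(\Hs)$?}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{B1} L. Boulton, Limiting set of second order spectra, \emph{Math. Comp.} 75 (2006), 1367--1382.

\bibitem{B2} L. Boulton, Non-variational approximation of discrete eigenvalues of self-adjoint operators, \emph{IMA J. Numer. Anal.} 27 (2007), 102--121.

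\bibitem{CHTW} M.J. Colbrook, A. Horning, K. Thicke and A.B. Watson, Computing spectral properties of topological insulators without artificial truncation or supercell approximation, arXiv:2112.03942.

\bibitem{CM} M.J. Colbrook and M. Marletta, No spectral invisibility for dissipative barrier truncations in any dimension, arXiv:2607.22120.

\bibitem{CRH} M.J. Colbrook, B. Roman and A.C. Hansen, How to compute spectra with error control, \emph{Phys. Rev. Lett.} 122 (2019), 250201.

\bibitem{D} E.B. Davies, Spectral enclosures and complex resonances for general self-adjoint operators, \emph{LMS J. Comput. Math.} 1 (1998), 42--74.

\bibitem{DP} E.B. Davies and M. Plum, Spectral pollution, \emph{IMA J. Numer. Anal.} 24 (2004), 417--438.

\bibitem{He} J.W. Helton, ``Positive'' noncommutative polynomials are sums of squares, \emph{Ann. of Math.} 156 (2002), 675--694.

\bibitem{KV} I. Klep and J. Vol\v{c}i\v{c}, Free loci of matrix pencils and domains of noncommutative rational functions (with an appendix by C. Procesi and \v{S}. \v{S}penko), arXiv:1512.02648.

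\bibitem{LS} M. Levitin and E. Shargorodsky, Spectral pollution and second order relative spectra for self-adjoint operators, \emph{IMA J. Numer. Anal.} 24 (2004), 393--416.

\bibitem{Pr} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} 19 (1976), 306--381.

\bibitem{QWZ} X.-L. Qi, Y.-S. Wu and S.-C. Zhang, Topological quantization of the spin Hall effect in two-dimensional paramagnetic semiconductors, \emph{Phys. Rev. B} 74 (2006), 085308.

\bibitem{Ro} R. Rouquier, Caract\'erisation des caract\`eres et pseudo-caract\`eres, \emph{J. Algebra} 180 (1996), 571--586.

\bibitem{SS} P. Schmidt and F. Spitzer, The Toeplitz matrices of an arbitrary Laurent polynomial, \emph{Math. Scand.} 8 (1960), 15--38.

\bibitem{S1} E. Shargorodsky, Geometry of higher order relative spectra and projection methods, \emph{J. Operator Theory} 44 (2000), 43--62.

\bibitem{S2} E. Shargorodsky, On the limit behaviour of second order relative spectra of self-adjoint operators, \emph{J. Spectr. Theory} 3 (2013), 535--552.

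\bibitem{St} M. Strauss, The Galerkin method for perturbed self-adjoint operators and applications, \emph{J. Spectr. Theory} 4 (2014), 113--151.

\bibitem{Ta} R. Taylor, Galois representations associated to Siegel modular forms of low weight, \emph{Duke Math. J.} 63 (1991), 281--332.

\end{thebibliography}

\end{document}
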